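\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}

\title{Cartan calculus on the variational complex\\ and Lovelock's theorem in order four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine all natural, symmetric, divergence-free 2-tensors of order at most four of a metric in dimension four. They are spanned by the Euler--Lagrange expressions of the functions of the curvature tensor and of two exceptional Lagrangians, which we give explicitly. In every dimension, we show that such a tensor is locally variational if it is affine in the fourth derivatives of the metric.
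\end{abstract}

\section{Introduction}

A \emph{conserved tensor} is a symmetric tensor $T^{ab}$, built naturally from a metric $g$ and finitely many of its derivatives, such that $\nabla_aT^{ab}=0$ for every metric. These tensors are the possible left-hand sides of gravitational field equations. By Noether's second theorem, the Euler--Lagrange expression $E(J)$ of any scalar invariant $J$ is conserved.

Conserved tensors of order two were classified by Lovelock \cite{L1}, following Vermeil, Weyl and Cartan. In dimension four they are spanned by the metric and the Einstein tensor $G$. Takens \cite{T} asked in general whether symmetries and conservation laws force a system of equations to be variational, and gave a direct proof for conserved tensors of order two.

In order three, after partial results in \cite{H2,L2}, Anderson and Pohjanpelto \cite{AP2} proved that conserved tensors are locally variational in all dimensions. They did not classify them. Deser and Pang \cite{DP} reached order six in dimension two, and they report no earlier result beyond order three; see also \cite{N}. An argument for the existence of an action in general is proposed in \cite{D}. We do not use it, and the existence of an action would not tell which actions have field equations of a given order.

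The first case left by \cite{AP2} is order four. It is also the order of the equations $E(f)$, where $f$ is a function of the curvature tensor $R$. Here we solve both the existence problem and the classification problem in this order, in dimension four. Let
\begin{equation}\label{eq:SQY}
S^{ab}{}_{cd}=\tfrac12\varepsilon^{abij}R_{ijcd}\,,\qquad
Q_{ce}=\nabla_cS^{ij}{}_{kl}\,\nabla_eS^{kl}{}_{ij}\,,\qquad
Y_a{}^c{}_e=S^{ij}{}_{ab}\,\nabla_eS^{bc}{}_{ij}\,,
\end{equation}
where $\varepsilon$ is the volume tensor, and let
\begin{equation}\label{eq:J}
J_3=G^{ce}Q_{ce}\,,\qquad
J_4=g^{am}\big(Q_{ce}\,S^{de}{}_{ab}\,S^{bc}{}_{md}+Y_a{}^c{}_e\,Y_m{}^e{}_c\big)\,.
\end{equation}
We prove that the conserved tensors of order at most four are exactly the tensors
\begin{equation}\label{eq:main}
T=E\big(f+c_3J_3+c_4J_4\big)\,,
\end{equation}
where $f$ is a smooth invariant function of $R$, and $c_3,c_4$ are constants determined by $T$. Thus they are all variational, but they do not all come from functions of the curvature. The Lagrangians $J_3$ and $J_4$ are quadratic in $\nabla R$, so one would expect their equations to have order six. That they have order four seems to be new; the shape of $J_3$ recalls Horndeski's coupling $G^{ab}\nabla_a\phi\nabla_b\phi$ \cite{H1}.

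The proof uses Cartan's formula on the variational complex, as in De Sole, Hekmati and Kac \cite{DSHK}, who build on \cite{DSK}. It also uses symbols, which resemble their cochains, polynomial in auxiliary variables $\lambda_j$, on which the total derivative acts through $\lambda_1+\dots+\lambda_N$. We apply the formula to $T$, and take the symbols of a high frequency limit of $T$, expanded around an arbitrary value of the curvature. This reduces the problem to a computation with sections of vector bundles on Grassmannians.

Several ingredients are older. The passage to polynomials is the transform of Gelfand and Dikii \cite{GD}. Lemma \ref{lem:cartan}(a) is the starting point of \cite{T,AP2}, and it appears in \cite{DP}. Proposition \ref{prop:sym}(b) is a version, at an arbitrary curvature, of the theorem of \cite{AP1} on polynomial equations of degree at most the dimension. Lemma \ref{lem:finite} extends the known fact that a divergence identity forces polynomial dependence on the top derivatives, see \cite{AD}.

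In Section \ref{sec:2} we deduce from Cartan's formula that the Helmholtz operator of a conserved tensor vanishes at every metric with a translation symmetry. In Section \ref{sec:3} we introduce the weight, the leading part and the symbols of a tensor. In Section \ref{sec:4} we show that, in dimension four, $J_3$ and $J_4$ account for all leading parts of weight greater than two (Propositions \ref{prop:exist} and \ref{prop:four}). In Section \ref{sec:5} we prove \eqref{eq:main} (Theorem \ref{th:main}) and list the tensors of order three (Corollary \ref{cor:three}). In Section \ref{sec:6} we extend the local variationality theorem of \cite{AP2}, in every dimension, to tensors affine in the fourth derivatives (Theorem \ref{th:alldim}).

All metrics have a fixed, arbitrary signature, and all functions are assumed smooth on the whole space of jets. Repeated tensor indices are summed.

\section{Cartan calculus on the variational complex of metrics}\label{sec:2}

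\subsection{Conserved tensors}

Fix $n\geq2$ and a constant metric $\eta$ on $\mb R^n$ of the given signature, with $|\det\eta|=1$. A \emph{differential function} is a smooth function of finitely many derivatives $g_{ab,I}$ of the metric, where $I$ is a multi-index. Its \emph{order} is the largest $|I|$ which occurs. We write $D_a$ for the total derivatives and $\mc L_\xi$ for the Lie derivative along a vector field $\xi$ on $\mb R^n$.

\begin{definition}
A tensor whose components are differential functions is \emph{natural} if it is equivariant under orientation preserving changes of coordinates. A natural symmetric tensor $T^{ab}$ is \emph{conserved} if $\nabla_aT^{ab}=0$ for all metrics.
\end{definition}

Natural scalars of order at most two are the same as smooth $SO(\eta)$-invariant functions of the curvature tensor. For a natural scalar $J$, the conserved tensor $E(J)$ is defined by
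\begin{equation}\label{eq:EL}
\sqrt{|g|}\,E(J)^{ab}=\sum_I(-D)_I\frac{\partial(\sqrt{|g|}\,J)}{\partial g_{ab,I}}\,.
\end{equation}

\subsection{The Helmholtz operator}

The variational complex is the de Rham complex of the algebra of differential functions, with differential $\delta$, taken modulo total derivatives. Here we allow the coefficients to depend also on $x$. An evolutionary vector field $X$ acts on it by a contraction and a Lie derivative, related by Cartan's formula
\begin{equation}\label{eq:cartan}
L_X=\iota_X\delta+\delta\iota_X\,;
\end{equation}
see \cite{DSHK} for one independent variable and \cite{A} for several.

A symmetric tensor $T$ gives the 1-form $\omega_T=\int\sqrt{|g|}\,T^{ab}\delta g_{ab}$. Let $\ell_g$ be the linearization of $\sqrt{|g|}\,T$ at $g$. The 2-form $\delta\omega_T$ is represented by the skewadjoint \emph{Helmholtz operator}
\[
H_g=\ell_g-\ell_g^*\,,
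\]
which acts on symmetric tensor fields $k$. One calls $T$ \emph{locally variational} if $H=0$. This is equivalent to the local existence of a Lagrangian \cite{A}.

\begin{lemma}\label{lem:cartan}
Let $T$ be a conserved tensor.
\begin{enumerate}
\item[(a)] $H_g(\mc L_\xi g)=0$ for all $g$ and $\xi$.
\item[(b)] If $\partial_\xi g=0$ for a constant vector $\xi\neq0$, then $H_g=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X$ be the evolutionary vector field with characteristic $\mc L_\xi g$. Naturality gives $L_X\omega_T=0$, and integration by parts gives $\iota_X\omega_T=0$. Hence $\iota_X\delta\omega_T=0$ by \eqref{eq:cartan}, which is (a).

For (b), apply (a) to $g+sk$. We get $H_{g+sk}(s\,\partial_\xi k)=0$. Dividing by $s$ and letting $s\to0$, we find $H_g(\partial_\xi k)=0$. Locally every symmetric tensor field has the form $\partial_\xi k$.
\end{proof}

\section{Leading parts and their symbols}\label{sec:3}

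\subsection{The weight filtration}

\begin{definition}
Give $g_{ab,I}$ the weight $|I|-2$ for $|I|\geq3$. A differential function $Z$ has \emph{weight at most $w$} if it is a polynomial in these variables, of weighted degree at most $w$, with coefficients smooth in the 2-jet. If $Z$ also depends linearly on a symmetric tensor field $k$, we give $k_{ab,I}$ the weight $|I|-2$ for all $I$.

Let $\Sigma$ be the set of jets with $g_{ab}=\eta_{ab}$ and $g_{ab,c}=0$. The \emph{leading part} $Z^{[w]}$ is the sum of the terms of weight $w$, restricted to $\Sigma$.
\end{definition}

We regard $Z^{[w]}$ as a differential function of a symmetric tensor field $h$, which involves only the $h_{ab,I}$ with $|I|\geq2$. If the 1-jet of $h$ at $0$ vanishes, then
\begin{equation}\label{eq:limit}
Z^{[w]}[h,k](0)=\lim_{\epsilon\to0}\epsilon^wZ[g_\epsilon,k_\epsilon](0)\,,\qquad
g_\epsilon=\eta+\epsilon^2h(x/\epsilon)\,,\quad k_\epsilon=\epsilon^2k(x/\epsilon)\,.
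\end{equation}
The terms of $D_a$ which differentiate in the 1-jet of $g$ do not raise the weight, and the others raise it by one. Hence
\begin{equation}\label{eq:D}
(D_aZ)^{[w+1]}=D_aZ^{[w]}\,.
\end{equation}

Every jet can be moved into $\Sigma$ by an orientation preserving quadratic change of coordinates, which depends only on the 1-jet. Such a change expresses each new derivative linearly through old derivatives of the same or lower order. Therefore the order and the weight of a natural tensor can be read from its restriction to $\Sigma$. In particular, if a natural tensor $Z$ has weight at most $w$ and $Z^{[w]}=0$, then it has weight at most $w-1$.

\begin{lemma}\label{lem:lead}
\begin{enumerate}
\item[(a)] If $J$ has weight at most $w-2$, then $E(J)$ has weight at most $w$, and $E(J)^{[w]}$ is the Euler--Lagrange expression of $J^{[w-2]}$ with respect to $h$.
\item[(b)] If $T$ has weight at most $w$, then so does $Hk$, and $(Hk)^{[w]}$ is the Helmholtz operator of $T^{[w]}$ applied to $k$.
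\end{enumerate}
\end{lemma}
\begin{proof}
In \eqref{eq:EL}, in $\ell_gk$ and in $\ell_g^*k$, the terms containing $\partial/\partial g_{ab,I}$ with $|I|\leq1$ have weight at most $w-1$. For $|I|\geq2$ this derivative lowers the weight by $|I|-2$ and commutes with restriction to $\Sigma$. Now use \eqref{eq:D}.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $T$ be conserved, of weight at most $w$, and let $t=T^{[w]}$. Then $t$ is $SO(\eta)$-equivariant, and
\begin{enumerate}
\item[(a)] $D_at^{ab}=0$;
\item[(b)] $t[h+\mc L_\zeta\eta]=t[h]$ for every vector field $\zeta$;
\item[(c)] the Helmholtz operator of $t$ vanishes at $h$ if $\partial_\xi h=0$ for a constant $\xi\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Equivariance is clear. Part (a) follows from \eqref{eq:D}, since the Christoffel symbols have weight $0$. It suffices to check (b) and (c) at $x=0$, and we may discard the 1-jet of $h$ and the 2-jet of $\zeta$.

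The pullback of $g_\epsilon$ by $x\mapsto x+\epsilon^3\zeta(x/\epsilon)$ is
$\eta+\epsilon^2(h+\mc L_\zeta\eta+O(\epsilon^2))(x/\epsilon)$.
Its jet at $0$ lies in $\Sigma$, and it has the same value of $T$ at $0$ as $g_\epsilon$. So (b) follows from \eqref{eq:limit}. If $\partial_\xi h=0$, then $H_{g_\epsilon}=0$ by Lemma \ref{lem:cartan}(b), and (c) follows from \eqref{eq:limit} and Lemma \ref{lem:lead}(b).
\end{proof}

\subsection{Symbols}\label{sec:3.2}

Let $W=(\mb R^n)^*$, and let $\mc R\subset W^{\otimes4}$ be the space of algebraic curvature tensors. It is spanned by the tensors $F^2=F\otimes F$, where $F=p\wedge v$, that is, $F_{ab}=p_av_b-p_bv_a$. Put
\[
\rho(h)_{abcd}=h_{bd,ac}+h_{ac,bd}-h_{bc,ad}-h_{ad,bc}\,.
\]
Then $R^{[0]}=-\frac12\rho(h)$ and $\rho(v\otimes v\,e^{p\cdot x})=F^2e^{p\cdot x}$. Each $\rho\in\mc R$ equals $\rho(h_\rho)$ for a homogeneous quadratic $h_\rho$, which is unique up to adding some $\mc L_\zeta\eta$.

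Let $t$ be as in Lemma \ref{lem:flat}. Its \emph{symbols} are
\begin{equation}\label{eq:symbol}
\sigma_N^\rho=\partial_{s_1}\cdots\partial_{s_N}\Big|_{s=0}\,
v_{0a}v_{0b}\,t^{ab}\Big[h_\rho+\sum_{j=1}^Ns_j\,v_j\otimes v_j\,e^{p_j\cdot x}\Big](0)\,.
\end{equation}
By Lemma \ref{lem:flat}(b) they do not depend on the choice of $h_\rho$. They are polynomials, quadratic in each $v_j\in W$ and of total degree $2N+w$ in $p_1,\dots,p_N\in W$, and they depend smoothly and equivariantly on $\rho$. The $p_j$ play the role of the $\lambda_j$ of \cite{DSHK}. We always set
\[
p_0=-p_1-\dots-p_N\,,\qquad F_j=p_j\wedge v_j\,.
\]

\begin{proposition}\label{prop:sym}
\begin{enumerate}
\item[(a)] $\sigma_N^\rho$ is invariant under $v_j\mapsto v_j+cp_j$, for each $j=0,\dots,N$.
\item[(b)] If $N\leq n$, then $\sigma_N^\rho$ is symmetric in the $N+1$ pairs $(p_0,v_0),\dots,(p_N,v_N)$.
\end{enumerate}
\end{proposition}
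\begin{proof}
Part (a) is Lemma \ref{lem:flat}(a) for $j=0$, and Lemma \ref{lem:flat}(b) for $j\geq1$.

For (b), it suffices to exchange the pairs $0$ and $1$. Choose $\xi\neq0$ annihilated by $p_2,\dots,p_N$. We may assume that $\partial_\xi h_\rho=0$. Indeed, $\partial_\xi h_\rho$ is linear in $x$, so it equals $\mc L_\chi\eta$ for a quadratic $\chi$, and we can subtract $\mc L_\zeta\eta$ from $h_\rho$, with $\zeta$ cubic and $\partial_\xi\zeta=\chi$.

By Lemma \ref{lem:flat}(c), the linearization of $t$ at $h_\rho+\sum_{j\geq2}s_jv_j\otimes v_je^{p_j\cdot x}$ is selfadjoint. Its coefficient of $s_2\cdots s_N$ has the form $e^{q\cdot x}a(\partial)$, where $q=p_2+\dots+p_N$ and $a$ is a matrix of polynomials. Selfadjointness says that $a(p_1)$ is the transpose of $a(-p_1-q)=a(p_0)$, as required.
\end{proof}

Let $t_{r_1\dots r_N}$ be the \emph{component} of $\sigma_N^\rho$ of degree $r_j$ in $p_j$, for $j=1,\dots,N$. It vanishes unless all $r_j\geq2$. It is the iterated derivative of $t$ along the jets
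\begin{equation}\label{eq:dir}
h_{ab,I}=p_Iv_av_b\,,\qquad |I|=r\,,
\end{equation}
with $(p,v,r)=(p_j,v_j,r_j)$. These jets span the space of derivatives of order $r$. Hence $t$ is determined by its components with all $r_j\geq3$, as functions of $\rho$. An index $r_j=2$ amounts to differentiating in $\rho$ in the direction $F_j^2$.

Polarizing in $v_0$, we view each component as a symmetric bilinear form on $W$. Separating the degrees in Lemma \ref{lem:flat}(a), we get, for every $(r_1,\dots,r_N)$,
\begin{equation}\label{eq:rel}
\sum_{j=1}^N t_{r_1\dots(r_j-1)\dots r_N}(p_j,\cdot)=0\,.
\end{equation}

\subsection{Tensors of order four}

In this subsection $T$ is conserved and has order at most four.

\begin{lemma}\label{lem:finite}
The tensor $T$ has finite weight.
\end{lemma}
\begin{proof}
Let $\partial^{r}$ be the derivative with respect to the jet of $g$ in the direction \eqref{eq:dir}. Then $[\partial^r,D_a]=p_a\partial^{r-1}$. The density $\mc T=\sqrt{|g|}\,T$ satisfies $D_a\mc T^{ab}+\Gamma^b_{ac}\mc T^{ac}=0$. Applying $\partial^5$, we get $p_a\partial^4\mc T^{ab}=0$. Applying $p_b\partial^4$, we then get $p_ap_b\partial^3\mc T^{ab}=0$ on $\Sigma$.

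Therefore $N$ derivatives of $\mc T|_\Sigma$ of type $\partial^3$ or $\partial^4$, taken with covectors $p_1,\dots,p_N$, give a quadratic form which vanishes at all the $p_j$. For $N=n(n+1)/2$ and generic $p_j$ this form is zero. So $\mc T|_\Sigma$ is a polynomial in the third and fourth derivatives.
\end{proof}

Let $T$ have weight at most $w$, and let $t=T^{[w]}$.

\begin{lemma}\label{lem:comp}
Let $r=(r_1,\dots,r_N)$.
\begin{enumerate}
\item[(a)] If $r_j=4$, then $t_r(p_j,\cdot)=0$. If $r_j=3$, then $t_r(p_j,p_j)=0$.
\item[(b)] If $r_j=4$ and $N\leq n$, then $t_r$ is symmetric under the exchange of $v_0$ and $v_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Components with an index $5$ vanish. So \eqref{eq:rel}, with $j$-th index $5$, gives the first claim in (a). The second follows from the first and from \eqref{eq:rel} with $j$-th index $4$, evaluated at $p_j$. For (b), exchange the pairs $0$ and $j$ in Proposition \ref{prop:sym}(b), and compare the terms of degree four in $p_j$.
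\end{proof}

\begin{lemma}\label{lem:affine}
Suppose that $t\neq0$ is affine in the fourth derivatives. If it does not involve them, then $w\leq n-1$. Otherwise the component $t_{43\dots3}$, with $w-1$ indices, is nonzero for some $\rho$, and its restriction to the span of $p_1,\dots,p_{w-1}$ is zero. In both cases $w\leq n$.
\end{lemma}
\begin{proof}
In the first case, use \eqref{eq:rel} with one index $4$ and the others $3$. It shows that $p_1,\dots,p_w$ lie in the kernel of $t_{3\dots3}$. Hence $w\leq n-1$.

In the second case, let $B_j$ be the component with $r_j=4$ and the other indices $3$. Components with two indices $4$ vanish. So \eqref{eq:rel} and Lemma \ref{lem:comp}(a) give $B_j(p_l,\cdot)+B_l(p_j,\cdot)=0$ for all $j,l$. Then $B_j(p_l,p_m)$ is skewsymmetric in $j,l$ and symmetric in $l,m$, hence zero. Since $B_1\neq0$, we get $w-1<n$.
\end{proof}

\section{Leading parts of weight greater than two}\label{sec:4}

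In Sections \ref{sec:4} and \ref{sec:5} we assume that $n=4$. The map $x\mapsto-x$ preserves the orientation and $\Sigma$, acts trivially on 2-tensors at $0$, and multiplies a term of weight $j$ by $(-1)^j$. Thus \emph{only even weights occur in the restriction of a natural 2-tensor to $\Sigma$}.

We write $[a,b,c,d]=\varepsilon^{ijkl}a_ib_jc_kd_l$, and $\langle\cdot,\cdot\rangle$, $|\cdot|^2$ for the forms induced by $\eta$.

\subsection{The two exceptional Lagrangians}

Let $(*F)^{ab}=\frac12\varepsilon^{abcd}F_{cd}$. Define scalars $d_{ij}=d_{ji}$ and endomorphisms $K_{ij}$ of $W$ by
\begin{align*}
d_{ij}&=[p_i,p_j,v_i,v_j]=-\tfrac12(*F_i)^{ab}(F_j)_{ab}\,,\\
K_{ij}q&=[v_i,q,p_j,v_j]\,p_i-[p_i,q,p_j,v_j]\,v_i\,,
\qquad\text{that is,}\quad (K_{ij}q)_a=(F_i)_{ab}(*F_j)^{bc}q_c\,.
\end{align*}
Then $K_{ij}p_j=0$ and $K_{ij}p_i=d_{ij}p_i$, and Cramer's rule gives $K_{ij}+K_{ji}=d_{ij}$. For $p_0+\dots+p_3=0$ and $\{i,j,k,l\}=\{0,1,2,3\}$, let
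\begin{equation}\label{eq:M}
M_{ijkl}=d_{ij}\,K_{kl}p_j+d_{kl}\,K_{ji}p_k\in W\,.
\end{equation}

\begin{lemma}\label{lem:M}
\begin{enumerate}
\item[(a)] $M_{ijkl}=M_{lkji}=-M_{ijlk}=-M_{jikl}$.
\item[(b)] $M_{0123}$ is nonzero, and it has degree at most two in each of $p_1,p_2,p_3$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first equality in (a) is immediate from \eqref{eq:M}. Since $p_k+p_l=-p_i-p_j$, we have
\[
M_{ijkl}+M_{ijlk}=d_{ij}(K_{kl}+K_{lk})p_j-d_{kl}K_{ji}(p_i+p_j)=d_{ij}d_{kl}p_j-d_{kl}d_{ij}p_j=0\,.
\]
The last equality follows from these two.

For (b), substitute $p_0=-p_1-p_2-p_3$. Then $d_{01}=-[p_2+p_3,p_1,v_0,v_1]$ and $K_{23}p_1$ have degree at most one in each $p_j$. Moreover, $d_{23}$ has degrees $(0,1,1)$, while
\[
K_{10}p_2=-[v_1,p_2,p_1+p_3,v_0]\,p_1+[p_1,p_2,p_3,v_0]\,v_1
\]
has degrees at most $(2,1,1)$. Finally, for $v_0=v_1$ we get $M_{0123}=d_{23}[p_1,p_2,p_3,v_1]\,v_1\neq0$.
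\end{proof}

\begin{proposition}\label{prop:exist}
The conserved tensors $E(J_3)$ and $E(J_4)$ have order at most four and weight four. Their leading parts are linearly independent.
\end{proposition}
\begin{proof}
Both Lagrangians have weight two. By Lemma \ref{lem:lead}(a), $E(J_{N+1})^{[4]}$ is the Euler--Lagrange expression of $J_{N+1}^{[2]}$, for $N=2,3$. It is a homogeneous polynomial of degree $N$ in $h$, so it is determined by its symbol $\sigma_N^0$. To compute this symbol, we insert the waves $v_j\otimes v_je^{p_j\cdot x}$, $j=0,\dots,N$, into the $N+1$ curvature factors, and sum over all permutations. The $j$-th wave contributes $-\frac12(*F_j)^{ab}(F_j)_{cd}$ to $S^{ab}{}_{cd}$, and a derivative acting on it contributes $p_j$.

For $J_3$, the waves $0,1$ contribute $d_{01}^2p_{1c}p_{0e}$ to $Q_{ce}$. The wave $2$ contributes to $G^{ce}p_{1c}p_{0e}$ a fixed nonzero multiple of $\langle p_1\wedge F_2,p_0\wedge F_2\rangle=-|p_1\wedge p_2\wedge v_2|^2$. Hence $\sigma_2^0$ is a nonzero multiple of
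\begin{equation}\label{eq:s3}
\sum_{\rm cyc}[p_1,p_2,v_0,v_1]^2\,|p_1\wedge p_2\wedge v_2|^2\,,
\end{equation}
where the sum is over the cyclic permutations of $v_0,v_1,v_2$.

For $J_4$, formulas \eqref{eq:SQY} and \eqref{eq:J} show that $\sigma_3^0$ is the sum of $\frac14\Xi$ over all permutations of the four pairs, where
\[
\Xi=d_{01}^2\langle K_{23}p_1,K_{32}p_0\rangle+d_{01}d_{23}\langle K_{23}p_1,K_{01}p_3\rangle\,.
\]
Expanding by \eqref{eq:M}, we see that $\langle M_{0123},M_{1032}\rangle$ is the sum of $\Xi$ and of its image under the permutation $(03)(12)$. By Lemma \ref{lem:M}(a), $M_{1032}=M_{0123}$, and $|M_{ijkl}|^2$ depends only on the partition $\{i,j\},\{k,l\}$. Therefore
\begin{equation}\label{eq:s4}
\sigma_3^0=|M_{0123}|^2+|M_{0231}|^2+|M_{0312}|^2\,.
\end{equation}

For definite $\eta$, the polynomials \eqref{eq:s3} and \eqref{eq:s4} are visibly nonzero. By complexification they are nonzero in every signature. The two leading parts have different degrees in $h$, so they are independent.

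Both polynomials have degree at most four in each of $p_1,\dots,p_N$; for \eqref{eq:s4} this is Lemma \ref{lem:M}(b). So the leading parts have order at most four. The remaining terms on $\Sigma$ have weight at most two, hence also order at most four.
\end{proof}

\subsection{Uniqueness of the exceptional leading parts}

Let $\Gr$ be the Grassmannian of planes in $W_{\mb C}$, let $\mc Q$ be its quotient bundle, and let $\mc O(1)=\det\mc Q$. We use the Borel--Weil theorem in the following form \cite{W}: $H^0(\Gr,(\Sym^k\mc Q)(l))$ is zero for $l<0$, and for $l\geq0$ it is the irreducible $SL(W_{\mb C})$-module of highest weight $(k+l,l,0,0)$. In particular, $H^0(\Sym^2\mc Q)=\Sym^2W_{\mb C}$, and the sections of $\mc O(2)$ are the functions $F\mapsto\Phi(F^2)$ with $\Phi\in\mc R_{\mb C}^*$.

\begin{lemma}\label{lem:six}
A conserved tensor of order at most four has weight at most four.
\end{lemma}
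\begin{proof}
Otherwise, by Lemma \ref{lem:finite}, it has a leading part $t\neq0$ of even weight $w\geq6$. Let $\mu$ be the degree of $t$ in the fourth derivatives. Then $\mu\geq2$ by Lemma \ref{lem:affine}. Take a nonzero component with $\mu$ indices $4$, followed by $w-2\mu$ indices $3$. By Lemma \ref{lem:comp}(a), it is a quadratic form in $v_0$ on the quotient of $W$ by $p_1,\dots,p_\mu$, and it vanishes at the other $p_j$. This leaves only $t_{4433}$ and $t_{444}$, which must be divisible by
\[
[v_0,p_1,p_2,p_3][v_0,p_1,p_2,p_4]\qquad\text{and}\qquad[v_0,p_1,p_2,p_3]^2
\]
respectively. By Lemma \ref{lem:comp}(b), they are also divisible by the same expressions with $v_1$ or $v_2$ in place of $v_0$. The three expressions are coprime, so the degree in $p_1$ is at least six. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:four}
If $T$ is conserved of order at most four, then $T^{[4]}$ is a linear combination of $E(J_3)^{[4]}$ and $E(J_4)^{[4]}$.
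\end{proposition}
\begin{proof}
By Proposition \ref{prop:exist}, it suffices to show that the possible $t=T^{[4]}$ form a space of dimension at most two. We do this in three steps.

First, we prove that $t=0$ if $t_{44}=0$ for all $\rho$. In this case $t$ is affine in the fourth derivatives. If $t\neq0$, then, by Lemmas \ref{lem:affine} and \ref{lem:comp}(b), $t_{433}$ is nonzero and divisible by $[v_0,p_1,p_2,p_3][v_1,p_1,p_2,p_3]$. The quotient has degree one in $p_2$ and degree two in $v_2$, and it is annihilated by $p_2\cdot\partial_{v_2}$. It is thus a highest weight vector of negative weight in a finite-dimensional $\mathfrak{sl}_2$-module, which is impossible.

Second, we describe $t_{44}=\sigma_2^\rho$. By Lemma \ref{lem:comp}, it is symmetric in $v_0,v_1,v_2$, and it depends only on their classes modulo $p_1,p_2$. Together with Proposition \ref{prop:sym}(b), this shows that it is invariant under $p_1\mapsto p_1+p_2$ and $p_2\mapsto p_1+p_2$, hence under the group $SL_2$ acting on $(p_1,p_2)$. So it is a section over $\Gr$ of
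\[
\Sym^3(\Sym^2\mc Q^*)(4)\simeq(\Sym^6\mc Q)(-2)\oplus\Sym^2\mc Q\,.
\]
The space of sections is $\Sym^2W_{\mb C}$. Therefore $t_{44}=\tau_{\gamma(\rho)}$ for a unique smooth equivariant map $\gamma:\mc R\to\Sym^2W$, where $\tau_\gamma$ is linear in $\gamma$ and
\begin{equation}\label{eq:tau}
\tau_{u\otimes u}(p_1,p_2;v_0,v_1,v_2)=\sum_{\rm cyc}[p_1,p_2,v_0,v_1]^2\,[p_1,p_2,v_2,u]^2\,.
\end{equation}

Third, we determine $\gamma$. Let $\gamma'$ be its derivative at $\rho$. Among the components of $\sigma_3^\rho$, let $A_j$ be the one with $r_j=2$ and the other indices $4$, and let $B_j$ be the one with $r_j=4$ and the other indices $3$. For $\{j,k,l\}=\{1,2,3\}$ we have
\[
A_j=\tau_{\gamma'(F_j^2)}(p_k,p_l;v_0,v_k,v_l)\,.
\]
Put $a_j=A_j(p_j,p_j)$ and $b_j=B_j(p_k,p_l)$. Take \eqref{eq:rel} with $r_j=3$, $r_k=r_l=4$, and evaluate it at $p_j$. This gives $a_j+b_k+b_l=0$, whence
\[
2b_1=a_1-a_2-a_3\,.
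\]
Now set $v_1=p_2$. Then $A_3=0$ by \eqref{eq:tau}. Also $B_1=0$, since by Lemma \ref{lem:comp} it vanishes for $v_0=p_2$ and is symmetric in $v_0,v_1$. Hence $a_1=a_2$.

Let $p_1,\dots,p_4$ be a basis with $[p_1,p_2,p_3,p_4]=1$, and take $v_2=p_4$, $v_3=p_4+sp_1$. Write $\gamma'((p_1\wedge p_2)^2)=\sum\beta^{ij}p_i\otimes p_j$. By \eqref{eq:tau}, $a_2$ does not depend on $s$, while
\[
a_1=2\beta^{11}-2s\beta^{14}+2s^2\beta^{44}\,.
\]
So $\beta^{14}=\beta^{44}=0$. This holds for all such bases in which $p_1,p_2$ span a given plane $P$. Hence
\begin{equation}\label{eq:plane}
\gamma'(F^2)\in\Sym^2P\qquad\text{for }F\in\textstyle\bigwedge^2P\,.
\end{equation}

Since \eqref{eq:plane} holds for every $\rho$, we get $\gamma''(F^2,\tilde F^2)\in\Sym^2P\cap\Sym^2\tilde P$, which is zero for generic planes $P,\tilde P$. Thus $\gamma$ is affine. By equivariance, $\gamma(\rho)$ is a constant linear combination of $\eta$, $\Ric(\rho)$ and $\Scal(\rho)\eta$. The first two satisfy \eqref{eq:plane} and the third does not. So $\gamma$ lies in a space of dimension two, and by the first step it determines $t$.
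\end{proof}

\section{Conserved tensors of order four in dimension four}\label{sec:5}

\subsection{Leading parts of weight at most two}

\begin{lemma}\label{lem:factor}
Let $N\geq2$. Let $\sigma$ be a polynomial, quadratic in each of $v_0,\dots,v_N$, homogeneous of degree $m$ in $p_1,\dots,p_N$, and invariant under $v_j\mapsto v_j+cp_j$ for $j=0,\dots,N$. If $m<2N+2$, then $\sigma=0$. If $m=2N+2$, then
\[
\sigma=\Phi(F_0^2,\dots,F_N^2)
\]
for a unique multilinear form $\Phi$ on $\mc R$.
\end{lemma}
\begin{proof}
We work over $\mb C$. Consider the tuples $F=(F_0,\dots,F_N)$ of nonzero decomposable 2-forms, with planes $P_j$. Let $U$ be the set of tuples whose planes are distinct and span $W_{\mb C}$. Its complement has codimension at least two. The spaces
\[
V_F=\big\{(p_j)\in P_0\oplus\dots\oplus P_N\ \big|\ p_0+\dots+p_N=0\big\}
\]
form a vector bundle over $U$. Each subspace $\{p_j=0\}$ of $V_F$ is proper, because the other planes span a space of dimension at least three, which meets $P_j$. Away from these subspaces, choose $v_j$ with $p_j\wedge v_j=F_j$. By invariance, $\sigma$ becomes a regular function there. It is homogeneous of degree $m-2N-2$ along the fibres.

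For generic $F$ any two of the planes span $W_{\mb C}$, so the removed subspaces have codimension two in $V_F$. By Hartogs' theorem, our function is then a polynomial on $V_F$. If its degree is negative, it vanishes. If its degree is zero, it is constant on generic fibres, hence on all fibres, and it descends to a regular function on $U$, quadratic in each $F_j$.

By Hartogs' theorem again, this function extends to a section of $\mc O(2,\dots,2)$ on $\Gr^{N+1}$, that is, to a multilinear form $\Phi$. The form is unique because every tuple in $U$ occurs. By uniqueness, it is real if $\sigma$ is real.
\end{proof}

\begin{proposition}\label{prop:two}
A conserved tensor $T$ of weight at most two equals $E(f)$ for a natural scalar $f$ of order at most two.
\end{proposition}
\begin{proof}
Let $t=T^{[2]}$. By Lemma \ref{lem:factor} and Proposition \ref{prop:sym}, for $N=2,3$ we have $\sigma_N^\rho=\Phi_N^\rho(F_0^2,\dots,F_N^2)$, where $\Phi_N^\rho$ is symmetric, and is smooth and equivariant in $\rho$. Taking the terms of degree two in $p_3$, and using uniqueness, we find that $\Phi_3$ is the derivative of $\Phi_2$ with respect to $\rho$. Since this derivative is symmetric, $\Phi_2$ is the third derivative of the smooth invariant function
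\begin{equation}\label{eq:f}
f_1(\rho)=\frac12\int_0^1(1-s)^2\,\Phi_2^{s\rho}(\rho,\rho,\rho)\,ds\,.
\end{equation}
We regard $f_1$ as a natural scalar by setting $\rho=-2R$. By Lemma \ref{lem:lead}(a), $E(f_1)^{[2]}$ has the same symbols $\sigma_2^\rho$ as $t$. After subtracting $E(f_1)$, we have $t_{33}=t_{42}=0$, so $t$ is linear in $h$.

The symbol of a leading part of weight $w$ which is linear in $h$ has the form
\begin{equation}\label{eq:lin}
\sigma_1=|p|^{w-2}\big(c\,\langle p\wedge v_0,p\wedge v_1\rangle^2+c'\,|p\wedge v_0|^2|p\wedge v_1|^2\big)\,,\qquad p=p_1\,.
\end{equation}
Indeed, for $|p|^2\neq0$ it is an $SO(3,\mb C)$-invariant bilinear form on $\Sym^2(W_{\mb C}/\mb Cp)$, and these forms make up a space of dimension two. For $w=2$, the two terms of \eqref{eq:lin} come from multiples of $E(R_{abcd}R^{abcd})$ and $E(\Scal^2)$. Subtracting these, we reduce to the case where $T$ has weight zero.

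This is the case of Lovelock's theorem, and it follows from the same tools. Now $\sigma_2^\rho=0$ by Lemma \ref{lem:factor}, so $T^{[0]}$ is affine in $h$. Its constant term is a multiple of $\eta^{ab}$. Since $|p|^2$ does not divide $|p\wedge v_0|^2|p\wedge v_1|^2$, formula \eqref{eq:lin} with $w=0$ allows only one linear part up to a factor, that of $G$. So $T$ is a combination of $E(1)$ and $E(\Scal)$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{th:main}
In dimension four and in any signature, the conserved tensors of order at most four are exactly the tensors
\[
T=E\big(f+c_3J_3+c_4J_4\big)\,,
\]
where $f$ is a smooth $SO(\eta)$-invariant function of the curvature tensor, $c_3,c_4\in\mb R$, and $J_3,J_4$ are given by \eqref{eq:J}. The constants $c_3,c_4$ are determined by $T$. They both vanish if and only if $T$ is affine in the fourth derivatives of the metric.
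\end{theorem}
\begin{proof}
The tensor $E(f)$ has weight at most two, so it has order at most four and is affine in the fourth derivatives. By Proposition \ref{prop:exist}, all the listed tensors are conserved of order at most four, and $c_3,c_4$ are determined by $T^{[4]}$.

Conversely, let $T$ be conserved of order at most four. By Lemma \ref{lem:six} and Proposition \ref{prop:four}, there are $c_3,c_4$ such that $T-E(c_3J_3+c_4J_4)$ has weight at most three, hence at most two. Now apply Proposition \ref{prop:two}.

Finally, if $(c_3,c_4)\neq(0,0)$, then $t_{44}\neq0$ by the first step in the proof of Proposition \ref{prop:four}. So $T$ is not affine in the fourth derivatives.
\end{proof}

\begin{remark}
The scalars $J_3$ and $J_4$ do not depend on the orientation. If $T$ is equivariant under all changes of coordinates, then averaging over the two orientations makes $f$ invariant under $O(\eta)$.
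\end{remark}

The scalar $C=S^{ab}{}_{cd}S^{cd}{}_{ij}S^{ij}{}_{ab}$ is known to have field equations of order three. This goes back to Lovelock, see \cite{CNCL}.

\begin{corollary}\label{cor:three}
In dimension four, the conserved tensors of order at most three are spanned by $g^{ab}$, $G^{ab}$ and $E(C)^{ab}$.
\end{corollary}
\begin{proof}
Such a tensor has weight at most two by Theorem \ref{th:main}, and $t_{42}=0$. In the notation of the proof of Proposition \ref{prop:two}, this says that $\Phi_2^\rho(F_0^2,F_1^2,F_2^2)$ vanishes when the planes of $F_0$ and $F_1$ meet, that is, on the irreducible divisor $d_{01}=0$. By symmetry, $\Phi_2^\rho=c(\rho)\,d_{01}d_{02}d_{12}$.

The derivative $\Phi_3^\rho$ is symmetric, so it is divisible by all six $d_{ij}$. Being quadratic in $F_0$, it vanishes. Hence $c$ is constant and \eqref{eq:f} is a multiple of $C$. Since $d_{01}d_{02}d_{12}$ has degree three in $p_1$ and in $p_2$, the tensor $E(C)$ has order three. After subtracting $E(f_1)$, we have $t_4=t_{33}=0$. What remains has weight zero, so it is a combination of $g^{ab}$ and $G^{ab}$.
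\end{proof}

\section{Quasilinear tensors in arbitrary dimension}\label{sec:6}

We return to an arbitrary dimension $n\geq2$, and apply the constructions of Section \ref{sec:3} to the Helmholtz operator itself.

\begin{theorem}\label{th:alldim}
A conserved tensor of weight at most $n$, of any order, is locally variational. In particular, so is every conserved tensor of order at most four which is affine in the fourth derivatives.
\end{theorem}
\begin{proof}
The second claim follows from the first by Lemmas \ref{lem:finite} and \ref{lem:affine}.

Suppose that $H\neq0$, and let $Z=|g|^{-1/2}H_gk$. This is a natural symmetric tensor of $g$ and $k$. By Lemma \ref{lem:lead}(b), it has a leading part $z\neq0$ of some weight $w\leq n$. By Lemma \ref{lem:cartan}(a), $Z$ vanishes for $k=\mc L_\xi g$. Since $H$ is skewadjoint, this also gives $\nabla_aZ^{ab}=0$.

As in the proof of Lemma \ref{lem:flat}, we get that $D_az^{ab}=0$, that $z$ is unchanged when $\mc L_\zeta\eta$ is added to $h$, and that $z=0$ when $\partial_\xi h=0$ for a constant $\xi\neq0$. Moreover, $z$ vanishes for $k=\mc L_\zeta\eta$. This follows from \eqref{eq:limit}, because the Lie derivative of $g_\epsilon$ along $\epsilon^3\zeta(x/\epsilon)$ is $\epsilon^2(\mc L_\zeta\eta+O(\epsilon^2))(x/\epsilon)$.

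Set $k=v\otimes v\,e^{q\cdot x}$, and form the components $z_{r_1\dots r_N;s}$ as in Section \ref{sec:3.2}, where $s$ is the degree in $q$. They vanish for $s\leq1$, since every $k$ which is affine in $x$ has the form $\mc L_\zeta\eta$. They vanish for $N\leq n-1$, since the field $h$ in \eqref{eq:symbol} can then be chosen with $\partial_\xi h=0$, as in the proof of Proposition \ref{prop:sym}.

Some component with all $r_j\geq3$ is nonzero, and it satisfies
\[
(r_1-2)+\dots+(r_N-2)+(s-2)=w\leq n\,.
\]
So it must be $z_{3\dots3;2}$, with $N=n$. Write relation \eqref{eq:rel} for $z$, with $r_j=4$, the other $r_l=3$, and $s=2$. Each term other than $z_{3\dots3;2}(p_j,\cdot)$ either has $s=1$, or is a derivative in $\rho$ of a component with $N=n-1$. These terms vanish. Hence $p_1,\dots,p_n$ lie in the kernel of $z_{3\dots3;2}$, which is therefore zero. This contradiction completes the proof.
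\end{proof}

\begin{remark}
Theorem \ref{th:alldim} contains the local variationality of the conserved tensors of order three, proved in \cite{AP2}. For $n\neq4$ we do not classify the conserved tensors of order four, and we do not decide in general whether those which are nonlinear in the fourth derivatives are variational.
\end{remark}

\end{document}
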